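\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\In}{\mathsf{In}}
\newcommand{\By}{\mathsf{By}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Out}{\mathsf{Out}}

\title{Fixation probabilities of two competing mutations are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fate of a beneficial mutation depends on the structure of the population and on the other mutations that are present. For the Moran process on undirected graphs, the fixation probability of the fittest of several mutants can be approximated efficiently (Goldberg, Roth and Schwarz 2023). Here we determine the complexity of this problem on directed graphs. Two mutants, with any fixed rational fitnesses $1<r<s$, are placed uniformly at random on an unweighted, strongly connected graph. We prove that approximating the fixation probability of the fitter one, even to within a small additive constant, is PSPACE-complete. Hardness of this strength was known for frequency dependent selection, whereas here all fitnesses are constant. In our graphs the weaker mutant blocks and releases the paths of the stronger one on a hierarchy of timescales, and these fluctuations evaluate a quantified Boolean formula.
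\end{abstract}

\noindent\emph{Keywords:} Moran process, evolutionary graph theory, clonal interference, computational complexity

\section{Introduction}

A beneficial mutation must escape random drift before selection can carry it through a population. In an asexual population it must also contend with other beneficial mutations that spread at the same time \citep{gl}. Both obstacles depend on where individuals can place their offspring. This raises the question of whether the outcome can be predicted when the population structure is known exactly.

The standard setting is the Moran process \citep{moran} on a directed graph \citep{lhn}. Individuals occupy the vertices, reproduce in proportion to their fitness, and send their offspring along the edges. Fixation probabilities solve a linear system of exponential size. Directed edges can have large effects on the solution, as superstars and megastars show \citep{lhn,jh,ggglr}.

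On undirected graphs the linear system can be avoided. \citet{dgmrss} proved that simulation approximates the fixation probability of one beneficial mutant in polynomial time, and faster algorithms followed \citep{cin,glr}. \citet{grs} introduced the problem for several mutants, each placed at a random vertex. For any fixed set of fitnesses, they approximate the fixation probability of the fittest mutant in polynomial time.

On directed graphs, simulation can take exponential time \citep{dgrs}, although it is fast on some families \citep{bnt}. Slow simulation does not exclude other algorithms. \citet{icn} proved PSPACE-completeness for evolutionary games on graphs, where the fitness of an individual depends on its neighbours. With constant fitness there is much less freedom. In particular, adding individuals of the fittest type can never harm that type.

Here we show that two mutations with constant fitness suffice for PSPACE-completeness. This settles the complexity of the problem of \citet{grs} on directed graphs. The result needs neither edge weights nor self-loops, and holds for the usual random placement of the mutants.

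\section{Model}

\subsection{Moran process with two mutations}

Let $G$ be a strongly connected directed graph on $N$ vertices, without loops or multiple edges. Each vertex has type $0$, $1$ or $2$, with fitness $1$, $r$ or $s$, where $1<r<s$ are fixed rationals. In each step a vertex is chosen with probability proportional to its fitness and copies its type to a uniformly chosen out-neighbour. Initially two distinct, uniformly chosen vertices have types $1$ and $2$, and all others have type $0$. We write $\rho(G)$ for the probability that type $2$ takes over.

Fixation probabilities are unchanged if the process runs in continuous time \citep{dgrs,grs}. We use the graphical representation of \citet{harris}. For a normalizing constant $\Delta$, give the edge $uv$ the rate $w_{uv}=\Delta/\operatorname{outdeg}(u)$. The edge carries independent Poisson processes of \emph{arrows} of levels $0$, $1$ and $2$, with rates $w_{uv}$, $(r-1)w_{uv}$ and $(s-r)w_{uv}$. An arrow of level $k$ copies the type of $u$ to $v$ if that type is at least $k$. Trajectories are right-continuous.

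\subsection{Hardness}

Put $a_\phi=\phi(\phi-1)$ and
\begin{equation}\label{eq:p}
p=\frac{a_s}{1+a_s},\qquad \gamma=\frac{a_r}{4(2+a_r+a_s)}.
\end{equation}

\begin{theorem}
Fix rationals $1<r<s$ and any $\varepsilon>0$. From a quantified Boolean formula $\Phi$ one can construct, in polynomial time, a graph $G$ such that
\begin{equation}\label{eq:main}
\begin{aligned}
|\rho(G)-p|&<\varepsilon &&\text{if $\Phi$ is true,}\\
|\rho(G)-p(1-\gamma)|&<\varepsilon &&\text{if $\Phi$ is false.}
\end{aligned}
\end{equation}
Hence approximating $\rho(G)$ within any fixed additive error below $p\gamma/2$ is PSPACE-hard. Deciding whether $\rho(G)$ exceeds a given rational is PSPACE-complete.
\end{theorem}

Membership in PSPACE is standard. The linear system has at most $3^N$ unknowns, and its coefficients are computable in polynomial time. Determinants have uniform circuits of polylogarithmic depth \citep{berk}, which can be evaluated in polylogarithmic space \citep{borodin}. Cramer's rule therefore compares $\rho(G)$ with a rational in space polynomial in the input. It remains to prove \eqref{eq:main}.

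\section{Proof}

It is PSPACE-hard to decide the truth of
\[
\Phi=\exists x_1\forall y_1\cdots\exists x_n\forall y_n\,\Psi ,
\]
where $n\geq1$ and $\Psi$ is a conjunction of $m$ clauses with three literals each \citep{sm}. We build a network of wires that carry type $2$ and are blocked by type $1$. Type $1$ appears and disappears at random in a collection of switches. The network conducts if $\Phi$ is true and is unlikely to conduct otherwise. If it conducts, type $2$ reaches a root from which it takes over the graph.

The use of wide bundles and redundant relays to control errors goes back to \citet{vn} and \citet{ms}. The estimates for the individual components are proved in the appendices.

\subsection{Timescales}

Choose a rational $\kappa$, and then $\zeta,\theta>0$, such that
\begin{equation}\label{eq:kappa}
\max\{r,s/r\}<1+\kappa<s,\quad r(1-2\zeta)(1+\kappa)>s,\quad 1+\kappa+(s-1)\theta<s.
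\end{equation}
Let $M\ge(n+m)^2$ be a large integer. Let $W$ be $M^5$ times the denominator of $\kappa$, and put
\begin{gather*}
K=\kappa W,\qquad t_0=M^3,\qquad t_1=M^9,\qquad P=M^{20},\qquad Q=M^{60},\\
\tau_*=(3Q^{12})^n(m+1)t_0,\qquad T=M^{14}\tau_* .
\end{gather*}
A wire responds within time $t_0$, the mutants enter the network before time $t_1$, and the network evaluates $\Phi$ in time $\tau_*$.

Asymptotic notation refers to $M\to\infty$ and is uniform in $\Phi$. Positive constants $c,C$ depend only on $r$ and $s$. An event is \emph{overwhelmingly likely} if it fails with probability $e^{-\Omega(M)}$. Since $T=e^{o(M)}$, the intersection of $(MT)^{O(1)}$ such events is again overwhelmingly likely.

\subsection{The graph}

We say that $X$ \emph{feeds} $Y$ if every vertex of $X$ has an edge to every vertex of $Y$. A \emph{block} is a set of vertices with the same in-neighbours.

\paragraph{Entry.}
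There are two copies, numbered $1$ and $2$, of the following branch of a superstar \citep{lhn}. A \emph{parent} vertex feeds a \emph{reservoir} of $L$ vertices, which feeds a \emph{hub} vertex. The hub is followed by a directed path of $H$ vertices, the \emph{stem}. Its last vertex is the \emph{outlet}.

\paragraph{Core.}
The core contains a \emph{root} $R$ of $K$ vertices. One of them, $v_*$, feeds both parents and all core vertices outside $R$. The rest of the core is assembled from the following parts.
\begin{itemize}
\item A \emph{cell} of size $b$ is a complete directed graph on $b$ vertices. Besides $v_*$, one outside vertex feeds it, called its \emph{inlet}.
\item A \emph{switch} is a cell followed by blocks $Y_1,\dots,Y_M$ of size $K$, where the cell feeds $Y_1$ and each block feeds the next. It is \emph{open} when the cell contains only type $0$. It is \emph{closed} when the cell contains type $1$ and no type $2$.
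\item A \emph{junction} is a block of size $W$. It is \emph{off} when it contains no type $2$. It is \emph{on} when it contains no type $1$ and a fraction at least $\theta/(2M)$ of type $2$.
\item A \emph{wire} leads from a junction $X_0$, its tail, through blocks $X_1,\dots,X_{3M}$ of size $W$ to a junction, its head, with each block feeding the next. The root feeds $X_j$ for $j>2M$. The blocks $X_1,\dots,X_{2M}$ are fed by the last block of a switch, and the wire is called open or closed together with that switch. In a \emph{plain} wire they are fed by the root instead. Plain wires are always open.
\end{itemize}

Three cells are special. The size of each is the least $b$ with $\phi^b\ge M^4u$, for the following values.
\begin{center}
\begin{tabular}{llll}
cell & inlet & $\phi$ & $u$\\ \hline
\emph{guard} & outlet 1 & $r$ & $4\tau_*$\\
\emph{signal} & outlet 2 & $s$ & $M^7\tau_*$\\
\emph{supply} & outlet 1 & $r$ & $T$
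\end{tabular}
\end{center}
The guard is the cell of a switch. All other switches are \emph{clocks}. The inlet of a clock is the last vertex of its own directed path of $\ell$ vertices. The root feeds this whole path, and the supply feeds its first vertex. The values of $b$ and $\ell$ will be chosen by Lemma~\ref{lem:clock}.

The signal feeds a junction $\In$ and the supply feeds a junction $\By$. The network of Section~\ref{sec:relay} leads from $\In$ to a junction $\Res$. A final junction $\Out$ receives three wires: one from $\Res$ that is controlled by the guard, a plain bypass from $\By$, and a plain wire from itself. The junction $\Out$ feeds the root. There are $O(M^2)$ junctions, wires and switches, and at most $M$ wires enter any junction. The core has $O(M^8)$ vertices.

\paragraph{Padding.}
The \emph{drain} is a path $d_0,\dots,d_M$, together with $\lceil2s\rceil$ private in-neighbours for each $d_j$ with $j\ge1$. The vertex $v_*$ feeds the whole drain, and $d_M$ has an edge to $v_*$.

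Let $\Delta$ be twice the total number of core, drain and parent vertices. Add a \emph{dump} of $\Delta$ vertices, which feeds $d_0$. Give each core vertex and each outlet edges into the dump until its out-degree is $\Delta$, in such a way that every dump vertex receives an edge. Finally, set $H=\Delta M^4$ and $L=\Delta M^8$.

The graph is strongly connected, has $O(M^{16})$ vertices, and can be built in time polynomial in $M$. Edges that leave core vertices or outlets have rate $1$, and edges that leave parents have rate $M^{-8}$. All other edges have rate $\Delta$.

Until Section~\ref{sec:end} we study the \emph{frozen process}, which ignores all arrows into the root. We condition on both mutants starting in reservoirs, which has probability $1-o(1)$, so the root keeps type $0$. At negative times all vertices are taken to have type $0$.

\subsection{Reservoirs and stems}

A \emph{launch} is a mutant birth from a hub into its stem. It starts a \emph{train}, a run of mutants whose front advances $\phi$ times as fast as its rear, where $\phi$ is their fitness. This description and the launch rate are due to \citet{jh}. A train is \emph{successful} if it reaches the outlet.

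The \emph{test event} is the event that type $i$ starts in reservoir $i$ for $i=1,2$, that both types have a successful train, and that type $1$ has one first.

\begin{lemma}\label{lem:train}
Type $2$ has a successful train with probability $p+o(1)$, and the test event has probability $p\gamma+o(1)$. Moreover, with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] launches are more than $M^6$ apart, and each train is gone within time $2M^4$;
\item[(b)] each successful train occupies the outlet for time at least $M^3$;
\item[(c)] from time $t_1$ on, the reservoirs, hubs and stems contain no mutants.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:train}.

\subsection{Fast dynamics in wires}

Along a wire, a rare type is multiplied in each block by its fitness relative to the background, and diluted by the factor $1+\kappa$. By \eqref{eq:kappa}, type $2$ grows in a background of type $0$ and declines in a background of type $1$. Type $1$ declines in a background of type $0$, so the last $M$ blocks remove it. Appendix~\ref{app:wire} turns this into the following rules.

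\begin{lemma}\label{lem:wire}
It is overwhelmingly likely that the following hold for all $t\in[0,T]$, with $I=[t-t_0,t)$. The vertex $d_M$ has type $0$, and no junction other than $\In$ and $\By$ contains type $1$. Furthermore:
\begin{enumerate}
\item[(R0)] Each of $\In$ and $\By$ is on at $t$ if its cell contains type $2$ and no type $1$ throughout $I$. It is off at $t$ if its cell contains no type $2$ throughout $I$.
\item[(R1)] If a wire is open and its tail is on throughout $I$, then its head is on at $t$.
\item[(R2)] Suppose that no switch has contained type $2$. A junction other than $\In$ and $\By$ is off at $t$ if each incoming wire is closed throughout $I$ or has its tail off throughout $I$.
\end{enumerate}
\end{lemma}

The hypotheses concern only times before $t$. Thus a junction with an open wire to itself stays on once it has been on for time $t_0$, because (R1) would apply at the first moment of failure. We use this \emph{first failure} argument repeatedly.

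\subsection{Slow dynamics in cells}

A clique can hold a beneficial mutant for an exponentially long time, as in the slowly absorbing graphs of \citet{dgrs}. We need to control this time up to powers of $M$. The next two lemmas are proved in Appendix~\ref{app:cell}.

\begin{lemma}\label{lem:cell}
Consider a cell of size $2\le b\le M$ and a mutant type of fitness $\phi$. Call the cell full or empty if it contains $b$ or $0$ individuals of this type.
\begin{enumerate}
\item[(a)] If the inlet has this type for time $M$, and the cell contains no fitter type, then it is overwhelmingly likely that the cell becomes full in that time.
\end{enumerate}
Suppose that the cell and its inlet contain only this type and type $0$. For any trajectory of the inlet:
\begin{enumerate}
\item[(b)] A nonempty cell becomes full within time $C$ with probability at least $c$.
\item[(c)] A full cell becomes empty within time $u$ with probability at most $CM^3u\phi^{-b}$.
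\item[(d)] The expected time until the cell is empty is at most $C\phi^b$. It is overwhelmingly likely that this time is at most $M\phi^b$.
\end{enumerate}
\end{lemma}

In particular, let $b$ be least with $\phi^b\ge M^4u$. Then a full cell stays nonempty for time $u$ with probability $1-O(1/M)$. If its inlet has type $0$, it is overwhelmingly likely to be empty after time $M^6u$.

The entry and the three special cells evolve without input from the rest of the frozen process. For the rest of this subsection and the next, condition on a trajectory of theirs in which the supply never contains type $2$, and contains type $1$ throughout $[t_1,T]$. Continue this trajectory as a constant after $T$. The clocks are then independent Markov processes, and each is always either open or closed.

We designate one of these two states as the clock's \emph{rare} state. A \emph{pulse} is an interval of a prescribed length $\lambda$ that the clock spends in its rare state.

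\begin{lemma}\label{lem:clock}
Let $\lambda\ge t_0$ and $Q\lambda\le S\le T$. For either choice of rare state one can compute $b,\ell\le M$ such that the clock has the following properties.
\begin{enumerate}
\item[(S1)] It is overwhelmingly likely that every interval of length $S$ in $[t_1,T]$ contains a pulse.
\item[(S2)] Let $t\ge t_1$, and let $J$ be an interval of length at least $\lambda$ that starts no earlier than $t+P\lambda$. Given the history up to $t$, the rare state occurs in $J$ with probability at most $P|J|/S$.
\end{enumerate}
\end{lemma}

We also need pulses that avoid unfavourable times. Let $Z$ be a random set of times determined by other clocks. Suppose that, for every interval $J\subset[t_1+S,T]$ of length $\lambda$, the event that $Z$ meets $J$ is determined by the end of $J$. Suppose also that its probability is at most $1/2$, given the history up to time $S$ before the start of $J$. Then:
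\begin{enumerate}
\item[(S3)] It is overwhelmingly likely that every interval of length $3MS$ in $[t_1,T]$ contains a pulse disjoint from $Z$.
\end{enumerate}
Indeed, condition on the clock and assume (S1). Cut an interval of length $2MS$ into pieces of length $S$, and choose a pulse in every even-numbered piece. All $M$ pulses meet $Z$ with probability at most $2^{-M}$. A union bound over integer starting times gives (S3).

\subsection{Evaluating quantifiers}\label{sec:relay}

Consider a network with an input junction and an output junction. Some of its switches are \emph{external}, and the others are \emph{internal} clocks. Let $f$ be a monotone Boolean function of the external switches. A set of switches \emph{satisfies} $f$ if $f$ is true when exactly those switches are set to true.

We call the network a \emph{relay} for $f$ with \emph{latency} $\tau\ge t_0$ if there is a random set $E$ of times, determined by the internal clocks, with the four properties below. The first three must hold on an overwhelmingly likely event of the internal clocks, for all $t\in[t_1+\tau,T]$, with $I=[t-\tau,t)$. They must hold for arbitrary behaviour of the input and the external switches, provided that the other junctions obey (R1) and (R2).
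\begin{enumerate}
\item[(P1)] If the input is on throughout $I$, and the switches that are open throughout $I$ satisfy $f$, then the output is on at $t$.
\item[(P2)] If the switches that are open at some time in $I$ do not satisfy $f$, and $t\notin E$, then the output is off at $t$.
\item[(P3)] If the input is off throughout $I$, then all other junctions are off at $t$.
\item[(P4)] For an interval $J\subset[t_1+2\tau,T]$ of length $4\tau$, the event that $E$ meets $J$ is determined by the end of $J$. Its probability is at most $M^{-18}$, given the history up to time $2\tau$ before the start of $J$.
\end{enumerate}

Give each of the $4n$ literals its own switch, so that $\Psi$ becomes a monotone function. Take $m+1$ junctions in a row. Join the $j$th pair by parallel wires, one for each literal of the $j$th clause. By (R1) and (R2), this is a relay for $\Psi$ with latency $(m+1)t_0$ and $E=\emptyset$. The next lemma adds a pair of quantifiers.

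\begin{lemma}\label{lem:relay}
Let $\mathcal N$ be a relay for $g(x,\bar x,y,\bar y,z)$ with latency $\tau$, where $z$ lists the remaining external switches and $3Q^{12}\tau\le T$. By adding $O(M)$ junctions, wires and clocks, one obtains a relay with latency $\tau'=3Q^{12}\tau$ for
\[
f(z)=\bigvee_{\xi\in\{0,1\}}\ \bigwedge_{\upsilon\in\{0,1\}}g(\xi,1-\xi,\upsilon,1-\upsilon,z).
\]
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the input and output of $\mathcal N$. Add a new input, a new output and junctions $U_1,\dots,U_M$, with the following wires.
\begin{center}
\begin{tabular}{ll}
wire & switch\\ \hline
new input $\to U$ & \emph{seed}\\
$V\to U$ & $e_0$\\
$U\to U_i$ & \emph{sample}, the same for all $i$\\
$U_i\to U_i$ & $e_i$\\
$U_i\to$ new output & none (plain)
\end{tabular}
\end{center}
Put $A=Q^5\tau$, $B=Q^9\tau$, $D=Q^{11}\tau$ and $F=Q^{12}\tau$, so that $\tau'=3F$. The new internal clocks have the following parameters.
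\begin{center}
\begin{tabular}{llll}
clocks & rare state & $\lambda$ & $S$\\ \hline
$y,\bar y$ & closed & $4\tau$ & $A$\\
seed, sample & open & $4\tau$ & $B$\\
$x,\bar x$ & open & $2B$ & $D$\\
$e_0,\dots,e_M$ & closed & $4\tau$ & $F$
\end{tabular}
\end{center}
The loop through $\mathcal N$ survives from a seed pulse to a sample pulse only if it withstands both values of $y$. The junctions $U_i$ remember whether this has happened for some value of $x$. We now make this precise.

\emph{Likely events.} Let $Z$ be the set of times $t$ such that $e_0$ is closed at $t$, or each of $y,\bar y$ is closed at some time in $[t-\tau,t]$. Cover an interval of length $2B$ by $O(B/\tau)$ intervals of length $4\tau$, spaced $2\tau$ apart. By (S2) and independence, the conditional probability that $Z$ meets it is at most
\[
CP\frac BF+CP^2\frac{B\tau}{A^2}\le \frac{CP^2}{Q}<\frac12 .
\]
Thus (S3) applies to $x$ and $\bar x$ with this set $Z$. By (P4), it also applies to $y$ and $\bar y$ with the set $E$ of $\mathcal N$.

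By (S2), each $e_i$ closes during a given interval of length $5MD$ after $t_1+F$ with probability at most $5PM/Q<1/2$. These events are independent. Hence it is overwhelmingly likely that, for every $t\in[t_1+\tau',T]$, some $e_i$ with $i\ge1$ is open throughout $[t-4MD,t]$. We assume all of these events, together with (S1) for every clock and the likely event of $\mathcal N$.

\emph{An empty loop stays empty.} Suppose that $U$ is off throughout $[a-2\tau,a]$. Suppose also that the seed is closed throughout $[a-t_0,t)$, or that the new input is off throughout that interval. Then $U$ stays off up to $t$. For if $t'$ were the first failure, (P3) for $\mathcal N$ would make $V$ off throughout $[a-\tau,t']$, and (R2) would make $U$ off at $t'$.

\emph{Property (P1).} By symmetry, assume that the external switches open throughout $[t-\tau',t)$ satisfy $f$ with $\xi=1$. Choose a pulse $J$ of $x$ in $[t-4MD,t-MD]$ that avoids $Z$. Then $e_0$ is open on $J$. On every subinterval of $J$ of length $\tau$, one of $y,\bar y$ is open throughout, so the switches open throughout that subinterval satisfy $g$.

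The first half of $J$ contains a seed pulse, during which $U$ is on for time at least $3\tau$. By (P1) for $\mathcal N$, (R1) and first failure, $U$ stays on until the end of $J$. The second half contains a sample pulse, which turns every $U_i$ on for time at least $3\tau$. One of the $e_i$ stays open up to $t$. The corresponding $U_i$ stays on, so the new output is on at $t$.

\emph{Property (P3).} The first third of $[t-\tau',t)$ contains a pulse of $e_0$, during which $U$ is off for time at least $3\tau$. The loop then stays empty, and all junctions of $\mathcal N$ are off up to $t$. The second third contains a pulse of each $e_i$. This turns $U_i$ off, and it stays off by first failure. Hence the new output is off at $t$.

\emph{Property (P2).} A \emph{coincidence} occurs when $x$ and $\bar x$ are open at two times at most $4MA$ apart, or when the seed and the sample are. Let $E'$ be the set of times $t$ for which $[t-\tau',t]$ contains a coincidence. Assume the hypothesis of (P2) with $t\notin E'$, and let $t'\in[t-\tau'+4MA,t]$. We claim that the sample is closed throughout $[t'-t_0,t')$, or that $U$ is off throughout this interval.

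Suppose that the sample is open at some time in it. Then the seed is closed throughout $[t'-4MA,t')$, and so is one of $x,\bar x$, say $\bar x$. Let $z$ record the external switches that are ever open in $[t-\tau',t)$. Since $f(z)$ is false, we may assume by symmetry that $g(1,0,1,0,z)$ is false.

Choose a pulse $[a,a+4\tau]$ of $\bar y$ in $[t'-4MA,t'-MA]$ that avoids $E$. By monotonicity of $g$ and (P2) for $\mathcal N$, the junction $V$ is off on $[a+\tau,a+4\tau]$. Hence $U$ is off on $[a+2\tau,a+4\tau]$, and the loop stays empty up to $t'$. This proves the claim.

Thus the wires $U\to U_i$ meet the condition of (R2) at every such $t'$. A pulse of $e_i$ in the second third of $[t-\tau',t)$ turns $U_i$ off, and it stays off. The new output is therefore off at $t$.

\emph{Property (P4).} If $E'$ meets an interval of length $4\tau'$, then a coincidence occurs in the interval of length $5\tau'$ with the same right endpoint. Cover this by half-overlapping intervals, of length $2B$ for the pair $x,\bar x$ and of length $8MA$ for the seed and sample. The conditioning in (P4) is early enough for (S2) to apply to all of them. The probability is at most
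\[
C\frac FB\left(\frac{PB}{D}\right)^2+C\frac F{MA}\left(\frac{PMA}{B}\right)^2
\le\frac{CP^2M}{Q}\le M^{-18}. \qedhere
\]
\end{proof}

The set $E'$ depends only on the new clocks, so errors do not accumulate from one level to the next. After $n$ applications of the lemma, no external switches remain. We obtain a relay with latency $\tau_*$ whose function is the truth value of $\Phi$. This is the network from $\In$ to $\Res$.

\subsection{Fixation and extinction}\label{sec:end}

Run the true process and the frozen process with the same arrows. By Lemma~\ref{lem:wire}, we may assume that no in-neighbour of the root has type $1$ in the frozen process up to time $T$. The two processes then agree as long as $\Out$ has been off.

Moreover, up to time $T$, the true type of every vertex is either its frozen type or $2$. To check this, consider an arrow from $u$. If $u$ has true type $2$, the arrow gives its target true type $2$. Otherwise $u$ has the same type in both processes. The arrow then acts in the same way in both, or it writes type $0$ into the root. Consequently $\Out$ contains type $2$ in the true process whenever it is on in the frozen process.

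\begin{lemma}\label{lem:take}
In the true process, the probability that $\Out$ contains type $2$ throughout $[T/2,T]$, but type $2$ has not taken over by time $T$, is $o(1)$.
\end{lemma}

The proof is in Appendix~\ref{app:take}. Once $\Out$ has been on for time $t_0$, its wire to itself keeps it on. So type $2$ takes over whenever this happens before $T/2$, up to probability $o(1)$. We now distinguish four cases, again neglecting events of probability $o(1)$.

\paragraph{Type 2 has no successful train.}
It never enters the core. The two processes agree, and type $2$ is extinct by time $t_1$.

\paragraph{Type 2 has a successful train, but the test event fails.}
Consider its first successful train. If this is in stem $1$, it fills the supply, by Lemma~\ref{lem:cell}(a). By Lemmas~\ref{lem:train} and~\ref{lem:cell}(c), the supply then contains type $2$ and no type $1$ for time at least $M^6/2$. Thus $\By$ turns on, and the bypass turns $\Out$ on.

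If the train is in stem $2$, it fills the signal and turns $\In$ on in the same way. Since the test event fails, no mutant has reached outlet $1$, and none does for a further time $M^6/2$. All switches are therefore open. By (R1), $\Out$ turns on within time $O(M^2t_0)=O(M^5)$. In both situations type $2$ takes over.

\paragraph{The test event occurs and $\Phi$ is true.}
On the test event, Lemmas~\ref{lem:train} and~\ref{lem:cell} give the following schedule.
\begin{itemize}
\item The guard closes at least $t_0$ before type $2$ enters the core. It stays closed until time $4\tau_*$, and is open from time $5M^6\tau_*$ on.
\item The signal never contains type $1$. It contains type $2$ throughout $[t_1,M^7\tau_*]$, and none from time $2M^{13}\tau_*$ on.
\item The supply contains type $1$ throughout $[t_1,T]$. Neither the supply nor any switch ever contains type $2$.
\end{itemize}
Section~\ref{sec:relay} therefore applies. By (R0) and (P1), $\Res$ is on throughout $[3\tau_*,M^7\tau_*]$. After the guard opens, $\Out$ turns on, and type $2$ takes over.

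\paragraph{The test event occurs and $\Phi$ is false.}
The same schedule holds. By (P4), the set $E$ meets $[3\tau_*,T]$ with probability at most $M^{14}M^{-18}=o(1)$. By (P2), $\Res$ is then off throughout $[3\tau_*,T]$. It is also off until type $2$ enters the core, and the guard covers the period in between, with an overlap of at least $t_0$ at each end. Since $\By$ is always off, (R2) and first failure show that $\Out$ is off throughout $[0,T]$. The two processes thus agree.

After the signal empties, (R0) and (P3) turn all junctions off. By (F) in Appendix~\ref{app:wire}, type $2$ then leaves the wires, the dump and the drain within time $O(M^2)$. It is extinct before time $T$.

\medskip
By Lemma~\ref{lem:train}, $\rho(G)=p+o(1)$ if $\Phi$ is true, and $\rho(G)=p-p\gamma+o(1)$ if it is false. Take $M$ to be the larger of $(n+m)^2$ and a sufficiently large constant depending on $r$, $s$ and $\varepsilon$. This proves the theorem.

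\section{Robustness}

\subsection{Placement and direction}
Hardness persists when the positions of the mutants are part of the input, because $\rho(G)$ is an average of $N(N-1)$ such fixation probabilities. Directed edges are essential unless $\mathrm{PSPACE}=\mathrm{BPP}$, since the undirected problem has a randomized polynomial time approximation scheme for fixed fitnesses \citep{grs}.

\subsection{Number of mutations}
The fitnesses $1$, $r$ and $s$ may be arbitrarily close, as the first condition in \eqref{eq:kappa} can be met whenever $1<r<s$. They must be distinct for the construction to work. A wire closes because type $2$ meets stronger competition from type $1$ than from type $0$, and with only two fitness values this mechanism is absent. Our theorem does not determine the complexity of the problem for a single mutation.

\section{Conclusion}

On directed graphs, predicting the fate of the fitter of two beneficial mutants is as hard as any problem that can be solved in polynomial space. For example, with $r=2$ and $s=3$ it is PSPACE-hard to tell whether its fixation probability is close to $6/7\approx0.857$ or to $57/70\approx0.814$. Unless $\mathrm{PSPACE}=\mathrm{BPP}$, the approximation scheme of \citet{grs} therefore has no counterpart on directed graphs, even for three types.

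The graphs used here are designed for the proof, and we do not suggest that they occur in nature. They show that an efficient method for competing mutations must use more about a population than constant fitness and connectivity.

\appendix

\section{Trains}\label{app:train}

We prove Lemma~\ref{lem:train}. Put $\mu=\Delta/L=M^{-8}$. A reservoir mutant of fitness $\phi$ is replaced at rate $\mu$, and until then it sends offspring to the hub at rate $\phi\Delta$. Given the past, each offspring reproduces before being replaced with probability $\phi/L+O(L^{-2})$. It does so twice with probability $O(L^{-2})$, and its stay in the hub has mean $O(1/(\Delta L))$.

The expected number of these offspring is $O(L)$. With probability $1-o(1)$, we can therefore couple the births of those that reproduce with a Poisson process of rate $\phi^2\mu$, stopped at rate $\mu$, independently for the two mutants. In particular, the number of launches is bounded in probability. With probability $1-o(1)$, no two launches are within $M^6$ of each other, and both reservoir mutants are gone by time $t_1/2$.

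Until the next launch, every level $0$ arrow from the hub carries type $0$. The front and rear of a train then advance as independent Poisson processes of rates $\phi\Delta$ and $\Delta$ until they meet. The train starts with length one, so on an infinite stem they never meet with probability $1-1/\phi$. The probability that they first meet after the front has made $H-1$ steps is $o(1)$. By the law of large numbers, the front of a surviving train reaches the outlet after time $(1+o(1))M^4/\phi$, and its rear after time $(1+o(1))M^4$. This gives (a), (b) and (c).

Up to an error $o(1)$, successful trains thus arise at rate $\phi^2(1-1/\phi)\mu=a_\phi\mu$, in competition with replacement at rate $\mu$. Type $2$ has one with probability $p+o(1)$. For the test event, the mutants must start in the right reservoirs, a successful train of type $1$ must be the first of the four competing events, and type $2$ must succeed afterwards. This has probability
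\[
\frac14\cdot\frac{a_r}{2+a_r+a_s}\cdot p+o(1)=p\gamma+o(1).
\]

\section{Blocks and wires}\label{app:wire}

\subsection{Three estimates}

Put $\eta=M^{-2}$. For each fixed choice of the sets and parameters below, it is overwhelmingly likely that the stated implication holds for all $t\in[-t_0,T]$. The hypothesis is always assumed throughout $[t-M,t)$, and the conclusion is drawn at $t$. All rates are at most polynomial in $M$.

\begin{enumerate}
\item[(F)] Let $v$ be a core, dump or drain vertex outside $R$. If no in-neighbour of $v$ has type $i$, then $v$ does not have type $i$.
\item[(G)] Let $X$ be a block of size $W$ or $K$ outside $R$, and let $\mathcal J$ be a set of types. Suppose that each vertex of $X$ receives offspring with types in $\mathcal J$ at rate at least $\alpha\ge1$, and other offspring at rate at most $\alpha'$. Then a fraction at least $\alpha/(\alpha+\alpha')-\eta$ of $X$ has a type in $\mathcal J$.
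\item[(D)] Let $X_0,\dots,X_M$ be sets of vertices, and let type $i$ have fitness $\phi$. Suppose that, for $j\ge1$, each vertex of $X_j$ receives offspring at total rate at least $\Lambda\ge4$. Suppose that it receives type $i$ only from $X_{j-1}$, along edges whose rates sum to at most $w$. If $\phi w\le h\Lambda$ for a constant $h<1$, then $X_M$ contains no type $i$.
\end{enumerate}

For (F), level $0$ arrows enter $v$ at rate at least one. It is overwhelmingly likely that every interval of length $M$ contains one.

For (G) and (D), fix an integer starting time $a$, and let $\sigma$ be the first time from $a$ on at which the hypothesis fails. It suffices to prove the conclusion on $[a+M-1,\min\{\sigma,T\}]$ and take a union bound over $a$.

For (G), up to and including time $\sigma$, the number of vertices with types in $\mathcal J$ dominates the sum of $|X|$ independent two-state chains. These start at $0$, move up at rate $\alpha$ and move down at rate $\alpha'$. After time $M-1$, each has mean at least $\alpha/(\alpha+\alpha')-e^{1-M}$. By Hoeffding's inequality, their average is below $\alpha/(\alpha+\alpha')-\eta/2$ at a given time with probability $e^{-\Omega(|X|\eta^2)}=e^{-\Omega(M)}$. The expected number of downward crossings of the level in (G) is therefore at most $|X|\alpha'e^{-\Omega(M)}$ per unit time. This proves (G).

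For (D), let $y_v$ indicate that $v$ has type $i$, and put $m_v(u)=\mathbb E[y_v(a+u)\mathbf 1_{a+u<\sigma}]$. For $v\in X_j$, Dynkin's formula gives
\[
m_v'\le\phi w\max_{v'\in X_{j-1}}m_{v'}-\Lambda m_v.
\]
Induction on $j$ yields
\begin{equation}\label{eq:decay}
m_v(u)\le h^j+\Pr[\operatorname{Poisson}(\Lambda u)<j].
\end{equation}
This is $e^{-\Omega(M)}$ for $j\in\{M-1,M\}$ and $u\ge M-1$. The case $j=M$ bounds the probability that $X_M$ contains type $i$ at time $a+M-1$. The case $j=M-1$ bounds the expected number of later births of type $i$ into $X_M$, up to and including $\min\{\sigma,T\}$. This proves (D).

\subsection{Proof of Lemma~\ref{lem:wire}}

We use polynomially many instances of these estimates. Each chain of deductions below has $O(M)$ steps, each with delay $M$, so its total delay is less than $t_0$.

Apply (D) to the drain, with $w=\Delta$ and $\Lambda=2s\Delta$. It shows that $d_M$ always has type $0$. Apply (D) to type $1$ in the blocks $X_{2M},\dots,X_{3M}$ of a wire, with $w=W$ and $\Lambda=(1+\kappa)W$. Since $r<1+\kappa$, type $1$ never reaches the head of a wire.

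For (R0), the absence of a type follows from (F). If the cell contains type $2$ and no type $1$, apply (G) with $\alpha=s$ and $\alpha'=M$. The fraction of type $2$ in the junction is at least $1/(M+1)-\eta\ge\theta/(2M)$.

\paragraph{Open wires.}
Suppose that a wire is open and its tail is on. By (F), the blocks of its switch, if it has one, come to contain only type $0$, and then the wire loses all type $1$. If a fraction at least $x$ of $X_{j-1}$ has type $2$, apply (G) with $\alpha=sxW$ and $\alpha'=(1-x)W+K+1$. The fraction in $X_j$ is at least
\[
\frac{sx}{1+\kappa+(s-1)x}-2\eta .
\]
By \eqref{eq:kappa}, this is at least $(1+c)x$ for $\theta/(2M)\le x\le\theta$. So the fraction is at least $\theta$ in all but the first $O(\log M)$ blocks. At most $M$ wires enter the head, and none of them delivers type $1$. Apply (G) with $\alpha=\theta W$ and $\alpha'=(M-\theta)W+1$. The fraction of type $2$ in the head is at least $\theta/M-2\eta\ge\theta/(2M)$. This proves (R1).

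\paragraph{Closed wires.}
Suppose that a wire is closed and its switch is free of type $2$. By (G), a fraction at least $1/(2M)$ of $Y_1$ has type $1$. A fraction at least $x$ in $Y_{j-1}$ gives at least $rx/(1+(r-1)x)-2\eta$ in $Y_j$. This is at least $(1+c)x$ for $1/(2M)\le x\le1-\zeta$. Hence a fraction at least $1-\zeta$ of $Y_M$ has type $1$.

Now apply (G) along the wire with $\mathcal J=\{1,2\}$. For $j\le2M$, the fraction of type $0$ in $X_j$ is at most $z_j$, where
\[
z_0=1,\qquad z_j=\frac{z_{j-1}+\kappa\zeta}{1+\kappa}+2\eta .
\]
Thus $z_j\le2\zeta$ for $M\le j\le2M$. Each vertex of $X_{M+1},\dots,X_{2M}$ therefore receives offspring at rate at least $r(1-2\zeta)(1+\kappa)W$. By \eqref{eq:kappa} and (D), $X_{2M}$ contains no type $2$. By (F), neither does $X_{3M}$.

If instead the tail is off and the switch is free of type $2$, then (F) alone clears the wire of type $2$. A last application of (F), to the head, proves (R2).

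\section{Cells and clocks}\label{app:cell}

\subsection{Proof of Lemma~\ref{lem:cell}}

Let $j$ count the given type in the cell. Suppose first that the inlet has this type, and that all other types present have fitness at most $\phi'<\phi$. Then $j$ dominates the birth-death chain with rates
\[
q_j^+=\phi(j+1)(b-j),\qquad q_j^-=\phi'j(b-j+1).
\]
Its stationary weights are $\pi_j=(\phi/\phi')^j$. The mean passage time from $j$ to $j+1$ is $\sum_{k\le j}\pi_k/(\pi_jq_j^+)\le C/b$. So $b$ is reached in mean time at most $C$ from any state. Markov's inequality, applied on consecutive intervals, gives (a).

Under the hypothesis of (d), the same chain with $\phi'=1$ dominates $j$. Its mean passage time from $j$ to $j-1$ is $\sum_{k\ge j}\pi_k/(\pi_jq_j^-)\le C\phi^{b-j}$. Summing over $j$ gives the mean in (d), and the tail bound follows as before.

For (b) and (c), the count dominates the chain with an inlet of type $0$, whose rates are $q_j^+=\phi j(b-j)$ and $q_j^-=j(b-j+2)$. For $0\le k\le j<b$, we have
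\[
\omega_j:=\prod_{i=1}^j\frac{q_i^-}{q_i^+}=\frac{\phi^{-j}\,b(b+1)}{(b-j)(b-j+1)},
\qquad \frac{\omega_j}{\omega_k}\le(j-k+1)^2\phi^{k-j}.
\]
From $1$, the chain reaches $b$ before $0$ with probability $1/\sum_{j<b}\omega_j\ge c$. If the jump from $1$ to $0$ is suppressed, the mean passage time from $j$ to $j+1$ is $\sum_{k=1}^j\omega_j/(\omega_kq_k^+)\le C/b$. Hence $\{0,b\}$ is reached in mean time at most $C$, which gives (b).

The chain leaves $b$ at rate $2b$, and each excursion reaches $0$ with probability at most $\omega_{b-1}\le Cb^2\phi^{-b}$. This gives (c).

\subsection{Proof of Lemma~\ref{lem:clock}}

Put $\beta=(r/K)^\ell$. In both constructions below $\beta=e^{-o(M)}$ and $b,\ell=o(M)$. Also $S=e^{o(M)}$, so additive errors $e^{-\Omega(M)}$ can be absorbed into the bounds. We first record two facts about the path, which hold from any state at a time $t\ge t_1$.
\begin{enumerate}
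\item[(i)] The cell receives an offspring of type $1$ within time $2$ with probability at least $c\beta$.
\item[(ii)] Let $J$ have length at least $1$ and start no earlier than $t+M$. The inlet has type $1$ at some time in $J$ with probability at most $CM^6\beta|J|$.
\end{enumerate}

For (i), the supply gives type $1$ to the first path vertex within time $1$ with probability at least $c$. The arrows that could overwrite a path vertex have total rate between $K$ and $K+sM$. The vertex passes on its type before any of them with probability at least $r/(r+K+sM)$. All $\ell$ steps succeed with probability at least $\beta/2$. Given that they do, their total duration has mean at most $\ell/K=o(1)$.

For (ii), use the calculation that gave \eqref{eq:decay}, with $\Lambda=K$ and an extra factor $M$ for the size of the supply. At any time after $t+M$, the $j$th path vertex has type $1$ with probability at most $M(r/K)^j+e^{-\Omega(M)}$. Births of type $1$ into the inlet thus have mean rate at most $CKM\beta\le CM^6\beta$, and (ii) follows.

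By (i) and Lemma~\ref{lem:cell}(b), the cell becomes full within time $C/\beta$ with probability at least $c$, from any state.

\paragraph{Rarely closed clocks.}
Take $b$ least with $r^b\ge M^4\lambda$, and $\ell$ greatest with $\beta\ge M^2/S$. Then $\beta\le CM^7/S$. In each period of length $CS/M^2$, the cell fills and then stays nonempty for time $\lambda$ with conditional probability at least $c$. An interval of length $S/2$ contains $\Omega(M^2)$ such periods. A union bound over integer starting times gives (S1).

Now let $J=[a,a+\lambda]$ with $a\ge t+P\lambda$. By Lemma~\ref{lem:cell}(d), it is overwhelmingly likely that the cell is empty at some time in $[a-M^6\lambda,a]$. It then remains empty through $J$, unless the inlet has type $1$ at some time in $[a-M^6\lambda,a+\lambda]$. By (ii), the clock closes in $J$ with probability at most $CM^{19}\lambda/S$. Covering a longer interval by intervals of length $\lambda$ gives (S2).

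\paragraph{Rarely open clocks.}
Take $b$ greatest with $r^b\le S/M^2$, and $\ell$ least with $\beta\le1/(M^7\lambda)$. Then $1/\beta\le CM^{12}\lambda$.

From any state, wait for time $M$. Then run a copy of the cell that starts full, has its inlet held at type $1$, and uses the same arrows. It dominates the cell. By Lemma~\ref{lem:cell}(d), it empties within time $CS/M^2$ with probability at least $1/2$. This emptying time depends only on arrows into the cell, so it is independent of the path. By (ii), the inlet has type $0$ for the following time $\lambda$ with probability $1-O(1/M)$. Each period of length $CS/M^2$ thus contains a pulse with conditional probability at least $c$, and (S1) follows as before.

Finally, let $J=[a,a+\lambda]$ with $a\ge t+P\lambda$. It is overwhelmingly likely that the cell is full at some time in $[a-M^{14}\lambda,a]$. Apply Lemma~\ref{lem:cell}(c) at the first such time. The clock opens in $J$ with probability at most $CM^{17}\lambda r^{-b}\le CM^{19}\lambda/S$. This gives (S2).

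\section{Takeover from the root}\label{app:take}

We prove Lemma~\ref{lem:take}. Let $y_v$ indicate that $v$ does not have type $2$ in the true process. The generator $\mathcal L$ satisfies
\begin{align*}
\mathcal Ly_v&\le\sum_u w_{uv}\bigl[r\,y_u(1-y_v)-s(1-y_u)y_v\bigr]\\
&=r\sum_uw_{uv}(y_u-y_v)-(s-r)\,y_v\sum_uw_{uv}(1-y_u),
\end{align*}
where $u$ runs over the in-neighbours of $v$. For $v\in R$, the last sum is at least $1$ whenever $\Out$ contains type $2$.

Let $\sigma$ be the first time from $T/2$ on at which $\Out$ contains no type $2$, and put $m_v(t)=\mathbb E[y_v(t)\mathbf 1_{t<\sigma}]$. For $t\ge T/2$,
\[
m_v'\le r\sum_uw_{uv}(m_u-m_v)-(s-r)\mathbf 1_{v\in R}\,m_v .
\]
Consider a walk that jumps from $v$ to $u$ at rate $rw_{uv}$ and is killed at rate $s-r$ in $R$. Its survival probabilities solve the same system with equality. By comparison, $m_v(T)$ is at most the probability that the walk from $v$ survives for time $T/2$.

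The walk reaches $R$ from any vertex in mean time $O(M^8)$. Indeed, from a drain vertex, a parent or a core vertex outside $R$, it jumps to $v_*$ at rate $r$. It leaves the dump at rate at least $r$. From an outlet it moves back through the stem, hub and reservoir to the parent in mean time $O(M^8)$. It cannot return to any of these parts, once it has left it, without first visiting $R$.

At each visit to $R$ it is killed with probability at least $c/(W+\Delta)\ge cM^{-8}$. Its mean lifetime is therefore $O(M^{16})$ from every vertex. Markov's inequality on consecutive intervals gives $\sum_vm_v(T)\le Ne^{-\Omega(M)}=o(1)$, which proves the lemma.

\end{document}
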